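\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmS}{Theorem S}
\newtheorem*{thmQ}{Theorem Q}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
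\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Elliptic curves with prescribed integral Galois modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/K$ be a Galois extension of number fields with arbitrary Galois group
$G$, and let $E/K$ be an elliptic curve satisfying a genericity condition at $2$.
We prove that every $\Z_2[G]$-lattice in the representation predicted by parity
is the Selmer lattice over $F$ of infinitely many quadratic twists of $E$.
Combined with a recently announced $2$-converse theorem, this determines the
genera of Mordell--Weil groups of such twists over multiquadratic fields, for all
ranks that occur with positive density.
\end{abstract}
\maketitle

\section{Introduction}

Let $F/K$ be a Galois extension of number fields with group $G$, and let $E/K$ be
an elliptic curve. Bartel and de Smit \cite{BdS} ask what can be said about the
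$\Z[G]$-module $E(F)$ once all ranks are known. They express certain indices of
this module through Tamagawa numbers and Tate--Shafarevich groups. Such formulae
do not say which modules occur.

We solve this inverse problem at the prime $2$, for twists of minimal rank and
for every extension $F/K$. The answer is that all lattices occur. We state a
concrete case first, and then the general result. Write
\[
X(E/F)=\Hom\bigl(\Q_2/\Z_2,\Sel_{2^\infty}(E/F)\bigr)
\]
for the \emph{Selmer lattice}. It equals $(E(F)/\mathrm{tors})\otimes\Z_2$ when
$\sha(E/F)[2^\infty]$ is finite. By the \emph{$2$-converse} we mean the statement
that an elliptic curve over $\Q$ of $2^\infty$-Selmer corank at most $1$ has finite
Tate--Shafarevich group. This is part of Theorem 1.1 of the preprint \cite{OAI}.
We use it only to pass from Selmer lattices to points.

\begin{theorem}\label{thm:ideals}
Let $F/\Q$ be a multiquadratic field with Galois group $G$, and let $M$ be any
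ideal of finite index in $\Z[G]$. There are infinitely many elliptic curves $E/\Q$,
with distinct $j$-invariants, such that $X(E/F)\cong M\otimes\Z_2$. Granting the
$2$-converse, they can be chosen so that $E(F)$ lies in the genus of $M$, that is,
$E(F)\otimes\Z_p\cong M\otimes\Z_p$ for all primes $p$.
\end{theorem}

\begin{remark}
All these modules have the same ranks over all subfields of $F$, and they fall
into at least $2^{|G|(|G|-2)/4}$ genera (Example \ref{ex:codes}).
\end{remark}

Earlier work has mostly given restrictions on the module structure, or described
its typical behaviour. Burns, Macias Castillo and Wuthrich \cite{BMW} constrain
the Galois structure of Selmer groups under cohomological hypotheses. Morgan and
Paterson \cite{MP} determine $E^\chi(F)$ for almost all quadratic twists $E^\chi$ when
$F$ is a quadratic field and $E/\Q$ has full rational $2$-torsion. Bartel and Morgan
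\cite{BM} study $2$-Selmer groups in sparse families of twists, and announce an
application to Galois module structures. For units, Kataoka and Ozaki \cite{KO}
solve an inverse problem for $p$-groups, up to free summands and with a varying
base field. In the results below the extension $F/K$ is fixed, the group is
arbitrary, and no summands are added.

\begin{assumption}\label{ass}
We impose the following conditions on $E$ and $F$:
\begin{enumerate}
\item[(i)] $\Gal(F(E[2])/F)\cong S_3$;
\item[(ii)] the restriction map $\Sel_2(E/F)\to H^1(F(E[2^\infty]),E[2])$ is injective.
\end{enumerate}
\end{assumption}

Given (i), condition (ii) holds as soon as $E/F$ has multiplicative reduction, with
odd discriminant valuation, at one place not above $2$. It can also always be
arranged by a quadratic twist (Lemma \ref{lem:generic}).

Call an irreducible $\overline\Q_2$-representation of $G$ \emph{orthogonal} if it carries
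a non-zero invariant symmetric bilinear form. Let $V(E/F)$ be the sum of those
orthogonal irreducible representations that have odd multiplicity in $X(E/F)$,
each taken once. Their Schur indices divide both $2$ and an odd number, so
$V(E/F)$ can be realised over $\Q_2$. The parity conjecture predicts that it is
the sum of the orthogonal $\rho$ with root number $w(E,\rho)=-1$.

\begin{thmS}
Let $F/K$ be any finite Galois extension of number fields, with group $G$, and let
$E/K$ satisfy Assumption \ref{ass}. Let $M$ be any $\Z_2[G]$-lattice with
$M\otimes\Q_2\cong V(E/F)$. Then there are infinitely many quadratic characters $\chi$ of
$K$ such that
\[
X(E^\chi/F)\cong M .
\]
They can be chosen to be trivial at any given finite set of places.
\end{thmS}

\begin{thmQ}
Let $F/\Q$ be multiquadratic with group $G$, and let $E/\Q$ satisfy
$\Gal(F(E[2])/F)\cong S_3$. Let $M$ be a $\Z[G]$-lattice such that $M\otimes\Q$ is the sum of
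the characters $\psi$ of $G$ with $w(E^\psi)=-1$. Then $X(E^\chi/F)\cong M\otimes\Z_2$ for
infinitely many $\chi$. Granting the $2$-converse, $E^\chi(F)$ lies in the genus of $M$
for all but finitely many of these $\chi$.
\end{thmQ}

\begin{remark}
By Smith's theorem \cite{Sm2}, for multiquadratic $F/\Q$ the representation
$X(E^\chi/F)\otimes\Q_2$ is multiplicity free for a set of $\chi$ of density $1$. Applied to all
twists of $E$, Theorem Q therefore realises every genus in every rational
representation that occurs with positive density in the twist family.
\end{remark}

\begin{remark}
Theorem S is unconditional. For general $F/K$ it is a statement about $E^\chi(F)$
only if $\sha(E^\chi/F)[2^\infty]$ is finite. In that case it prescribes the whole genus of
$E^\chi(F)/\mathrm{tors}$ when $G$ is a $2$-group. We prove nothing at odd primes dividing $|G|$.
\end{remark}

In \S\ref{sec:selmer} we write the $2^n$-Selmer group over $F$ as the intersection of two
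$G$-stable Lagrangians, only one of which depends on the twist. Here we follow
Mazur and Rubin \cite{MR1,MR2}, and Klagsbrun, Mazur and Rubin \cite{KMR} for parity.
In \S\ref{sec:moves} we move that Lagrangian. Modulo $2$, the difficulty is that the
Chebotarev theorem does not control the interaction of a prime with its own
conjugates, which is a spin in the sense of \cite{FIMR}. We cancel spins by a
pigeonhole argument in the spirit of \cite{KLR}.

The main new input is the induction in Theorem \ref{thm:machine}: control modulo $2^k$
over a \emph{larger} Galois extension gives control modulo $2^{k+1}$ over $F$. The idea of
comparing higher Selmer groups across a cube of twists is due to Smith \cite{Sm1},
but we need none of his analytic estimates. In \S\ref{sec:lattices} we choose the
Lagrangian so that the intersection is $M$, and \S\ref{sec:examples} contains examples and
the proof of Theorem \ref{thm:ideals}.

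\section{Selmer groups and Lagrangians}\label{sec:selmer}

Fix $F/K$ and $E$ satisfying Assumption \ref{ass}, and put $\Lambda=\Z_2[G]$. We pass between
left and right modules by $g\mapsto g^{-1}$. For a matrix $\theta$ over $\Lambda$, let $\theta^\dagger$ be its
transpose with this involution applied to the entries. A subscript $\Q$ means
$\otimes_{\Z_2}\Q_2$.

Let $S$ be a finite set of places of $K$ containing those above $2$ and $\infty$, those
ramified in $F$, and those of bad reduction. Whenever we introduce a place, we fix a
decomposition group at it. We identify $T_2E^\chi$ with $T_2E\otimes\chi$. Thus $E^\chi[2]=E[2]$,
and the local cohomology groups of $E^\chi[2^n]$ and $E[2^n]$ are equal wherever $\chi$ is trivial.

For a $\Lambda$-lattice $L$, let $\Sel_n(L)\subset H^1(K,L\otimes E[2^n])$ be the Selmer group whose local
conditions are the images of the groups $H^1_f(K_v,L\otimes T_2E)$ of \cite[\S3]{BK}. These
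conditions are functorial in $L$, and are the unramified conditions outside $S$.
They are the preimages of the corresponding conditions on $L\otimes E[2^\infty]$, and those for $L$
and for its dual $L^\vee$ are orthogonal complements. By Shapiro's lemma,
$\Sel_n(\Lambda)=\Sel_{2^n}(E/F)$, with $G$ acting through right multiplication on $\Lambda$. Since
$E(F)[2]=0$, restriction to $F$ is injective on all these groups, and
$\Sel_k(L)=\Sel_n(L)[2^k]$ for $k\le n$.

\subsection{Choosing primes}
A prime $q\notin S$ has \emph{level $n$} if it splits completely in $F(E[2^{n+1}])$. It is
\emph{silent} if it splits completely in $F$ and its Frobenius has order $3$ on $E[2]$.
At a silent prime, every module whose composition factors are all $E[2]$ has trivial
local cohomology.

At a prime $q$ of level $n$ we have $H^1(K_q,E[2^n])=H^1(K_q,\Z/2^n)\otimes E[2^n]$. This is the
direct sum of the unramified subgroup and a \emph{transverse} subgroup $\psi\otimes E[2^n]$,
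where $\psi$ is a chosen totally ramified character of order $2^n$. The local Tate
pairing is symmetric. Both summands are isotropic, because $-1$ is a $2^n$-th power in
$K_q$. Evaluation at Frobenius and a fixed basis of $T_2E$ give a basis of the first
summand, and we take the dual basis of the second. A class in $H^1(K_q,L\otimes E[2^n])$ then
has an unramified coordinate $u_q$ and a transverse coordinate $t_q$, both in $(L/2^n)^2$.

Let $\Omega$ be the compositum of $F(E[2^\infty])$ and all quadratic extensions of $K$. The group
$G_F$ acts trivially on $\Gal(\Omega/F(E[2^\infty]))$ and has no non-zero fixed point on $E[2]$.
Hence a class in $H^1(F,E[2])$ that dies over $\Omega$ already dies over $F(E[2^\infty])$, and
in particular is unramified outside $S$. By Assumption \ref{ass}(ii),
\begin{equation}\label{eq:omega}
\text{no non-zero class satisfying the local conditions above $S$ dies over $\Omega$.}
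\end{equation}

\begin{lemma}\label{lem:cheb}
Let $\cN\subset H^1(K,\Lambda\otimes E[2])$ be a finite submodule whose elements satisfy the local
conditions at $S$, let $\varphi:\cN\to(\Lambda/2)^2$ be $\Lambda$-linear, and let $\Sigma\supset S$ be finite. For
every $n$ there are infinitely many primes $q$ of level $n$ such that
\begin{itemize}
\item $u_q=\varphi$ on $\cN$, for a suitable decomposition group at $q$;
\item there is a quadratic character $\chi_q$ that is ramified exactly at $q$ and trivial at $\Sigma$.
\end{itemize}
There are also infinitely many silent primes with the second property.
\end{lemma}
\begin{proof}
Evaluation of cocycles gives a $G_F$-equivariant homomorphism
\[
G_\Omega\longrightarrow\Hom_\Lambda(\cN,\Lambda\otimes E[2])=\Hom(\cN,E[2]).
\]
As $E[2]$ is absolutely irreducible, the image is $\Hom(\cN/\cN_0,E[2])$ for a subgroup $\cN_0$,
and $\cN_0=0$ by \eqref{eq:omega}. So some $\sigma\in G_\Omega$ maps to $\varphi$. By global duality for
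$\Z/2$, the character $\chi_q$ exists if $q$ splits in all quadratic extensions of $K$
unramified outside $\Sigma$. Thus any $q$ with a Frobenius close enough to $\sigma$ will do. For
silent primes, replace $\sigma$ by the square of an element of $G_F$ of order $3$ on $E[2]$.
\end{proof}

\begin{lemma}\label{lem:generic}
Assume only part \textup{(i)} of Assumption \ref{ass}.
\begin{enumerate}
\item[(a)] If $E$ has multiplicative reduction at a place $w\nmid2$ of $F$, and its minimal
discriminant has odd valuation there, then \textup{(ii)} holds.
\item[(b)] There is a character $\chi$, trivial at $S$, such that $E^\chi$ satisfies \textup{(ii)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B\subset H^1(F,E[2])$ be the finite group of classes that die over $\Omega$. Since
$H^1(S_3,E[2])=0$, it embeds into the group of equivariant homomorphisms
$\Gal(F(E[2^\infty])/F(E[2]))\to E[2]$.

(a) Inertia at $w$ contains an element $\tau$ that is unipotent on $T_2E$ and non-trivial on
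$E[2]$. The component group at $w$ has odd order, so Selmer classes are unramified at
$w$. A Selmer class in $B$ therefore kills $\tau^2$ and its conjugates. These generate the
kernel of $\mathrm{SL}_2(\Z_2)\to\mathrm{SL}_2(\F_2)$ topologically, since they span its Frattini
quotient $\mathfrak{sl}_2(\F_2)$. So the homomorphism factors through the determinant, and
it vanishes by equivariance.

(b) A non-zero element of $B$ stays non-zero over the compositum of $F(E[2])$ and all
quadratic extensions of $K$. It is therefore locally non-trivial above infinitely many
primes $q\notin S$ that admit a character $\chi_q$ trivial at $S$. Choose distinct such primes, one
for each non-zero element, and let $\chi$ be the product of the $\chi_q$. Above these primes
the local condition of $E^\chi$ contains no non-zero unramified class
\cite[Lemma 2.11]{MR2}. Hence $B\cap\Sel_2(E^\chi/F)=0$.
\end{proof}

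\subsection{Auxiliary sets}
\begin{definition}
A finite set $P$ of primes of level $n$ is an \emph{auxiliary set of level $n$} if the
localisation map $\loc_P$ at the places above $P$ is injective on $\Sel_2(E/F)$.
\end{definition}

By Lemma \ref{lem:cheb}, there are auxiliary sets of every level and of every size at
least $\dim\Sel_2(E/F)$. Given such a set, put $m=2|P|$, let $U$ and $U^*$ be copies of $\Lambda^m$,
and equip $\cH=U\oplus U^*$ with the Hermitian form
\[
[(u,t),(u',t')]=u^\dagger t'+t^\dagger u' .
\]
Our coordinates identify $\bigoplus_{q\in P}H^1(K_q,\Lambda\otimes E[2^n])$ with $\cH/2^n$, and the sum of the
local pairings with the coefficient of $1\in G$ in this form. A \emph{Lagrangian} in $\cH$ or
$\cH/2^n$ is an isotropic $\Lambda$-submodule that is a direct summand of half the rank over $\Z_2$
or $\Z/2^n$. It need not be projective over the group ring.

The \emph{relaxed} and \emph{strict} Selmer groups are obtained by imposing at $P$ no
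condition and the zero condition, respectively. Let $N_n(L)\subset(L/2^n)^{2m}$ be the image of
the relaxed group under $\loc_P$. Put $N_n=N_n(\Lambda)$, and write $N_n(E)$ when the curve
matters. We use the same notation at all levels $k\le n$.

\begin{lemma}\label{lem:lagr}
The relaxed group maps isomorphically onto $N_n(L)$, which is free over $\Z/2^n$ of rank
$m\rk L$ and reduces onto $N_k(L)$ for $k\le n$. The groups $N_n(L)$ and $N_n(L^\vee)$ are
orthogonal. In particular $N_n$ is a Lagrangian, and
\[
\Sel_{2^n}(E/F)\cong N_n\cap(U/2^n).
\]
\end{lemma}
\begin{proof}
The $2$-torsion of the strict group embeds, by restriction, into the tensor product of
$L$ with the strict subgroup of $\Sel_2(E/F)$. So the strict group vanishes for all $L$.
The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} now expresses the order of the relaxed
group as a product of local factors. Each $q\in P$ contributes $2^{2n\rk L}$. A place $v\notin P$
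contributes $2^{nd_v\rk L}$, where $d_v$ is $[K_v:\Q_2]$ for $v\mid2$, is $-[K_v:\mathbb R]$ for $v\mid\infty$, and is
$0$ otherwise. Since $\sum d_v=0$, the order is $2^{nm\rk L}$. The relaxed group at level $k$ is
the $2^k$-torsion of that at level $n$, so freeness and surjectivity follow by counting.
Orthogonality is global reciprocity.
\end{proof}

\begin{definition}
A character is \emph{admissible} if it has the form $\chi=\prod_{q\in Q}\chi_q$, where $Q$ is a finite set
of primes outside $S\cup P$, each silent or of level $2$, and where $\chi_q$ is quadratic, ramified
exactly at $q$, and trivial at $S\cup P\cup Q\setminus\{q\}$.
\end{definition}

When we replace $E$ by such a twist, we replace $S$ by $S\cup Q$. Assumption \ref{ass} is
preserved, by \eqref{eq:omega}. By Hilbert reciprocity, if $\chi_{q'}$ is trivial at $S\cup\{q\}$, then $\chi_q$
is trivial at $q'$. So admissible characters can be built one prime at a time from Lemma
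\ref{lem:cheb}, and an admissible twist of an admissible twist is admissible.

\begin{lemma}\label{lem:silent}
Let $\prod_{q\in Q}\chi_q$ be admissible, with all $q\in Q$ silent. Let $F'$ be the compositum of $F$ and the
fields cut out by the $\chi_q$, so that $\Gal(F'/K)=G\times C$ with $C\cong(\Z/2)^Q$. Mark the objects
attached to $F'$ by a dash, so that $\cH'=\cH[C]$. Then Assumption \ref{ass} holds for $F'$, the
set $P$ is auxiliary for $F'$ if and only if it is auxiliary for $F$, and in that case
\[
(N_n')^C=N_n\cdot\textstyle\sum_{x\in C}x .
\]
Moreover, for each character $\kappa$ of $C$, the set $P$ is then auxiliary for $E^\kappa$ over $F$, and
$\kappa:\cH[C]\to\cH$ maps $N'_n$ into $N_n(E^\kappa)$.
\end{lemma}
\begin{proof}
Ramification at $Q$ shows that $F'\cap F(E[2])=F$, which gives (i). So restriction
identifies $H^1(F,E[2^n])$ with $H^1(F',E[2^n])^C$. It also identifies the local conditions:
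the places above $S\cup P$ split in $F'/F$, those above $Q$ have no cohomology, and all
others are unramified. A non-zero finite $2$-group with an action of $C$ has a non-zero
fixed element. Together with \eqref{eq:omega}, this gives (ii) and the assertions about $P$
and $(N_n')^C$. The last sentence follows from $\Sel_2(E^\kappa/F)=\Sel_2(E/F)$ and functoriality.
\end{proof}

We call such an $F'$ a \emph{silent extension} of $F$.

\subsection{Parity}
Consider Lagrangians $N_n\subset\cH/2^n$, with $\cH$ fixed and $n$ running through an infinite set.
We say that they \emph{converge} to $N\subset\cH$ if, for each $k$, they are eventually congruent to
$N$ modulo $2^k$. Every sequence has a convergent subsequence, and the limit is a
Lagrangian.

\begin{proposition}\label{prop:parity}
\textup{(a)} If $\chi$ is admissible, then $V(E^\chi/F)\cong V(E/F)$.

\textup{(b)} Let $\chi_n$ be admissible characters and let $P_n$ be auxiliary sets of level $n$ for $E^{\chi_n}$,
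all of the same size. Suppose that $N_n(E^{\chi_n})$ converges to $N$. Then $(N\cap U)_\Q$ is self-dual,
and its orthogonal constituents of odd multiplicity are exactly those of $V(E/F)$.
\end{proposition}
\begin{proof}
We begin with (b). Let $\rho$ be an irreducible representation, and let $L$ be a lattice in
$\rho$ over the ring of integers $O$ of a large finite extension of $\Q_2$, with uniformiser $\varpi$.
After passing to a subsequence, the groups $N_n(L)$ for $E^{\chi_n}$ converge to a direct summand
$N(L)$ of $L^{2m}$ of $O$-rank $m\dim\rho$. It contains the image of $N\otimes_\Lambda L$, so
$\dim(N\otimes_\Lambda\rho)\le m\dim\rho$. As $N$ has rank $m|G|$, equality holds for all $\rho$. Hence $N(L)$ spans
$N\otimes_\Lambda\rho$, and $N_\Q\cong U_\Q^*$. The projection $N_\Q\to U^*_\Q$ has kernel $(N\cap U)_\Q$ and cokernel the
dual of this. Self-duality follows.

Now let $\rho$ be orthogonal, with symmetric form $b$. We may assume that $b$ is perfect on
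$L$. Indeed, a maximal $G$-stable lattice $L_0$ on which $b$ is integral satisfies
$\varpi L_0^\vee\subset L_0$, and then $L_0+\sqrt\varpi L_0^\vee$ is self-dual over $O[\sqrt\varpi]$. Consider the split quadratic
form $b(u,t)$ on $L^{2m}$. Its maximal totally singular subspaces, over either the fraction
field or the residue field, form two families. Two subspaces lie in the same family
exactly when their intersection has even codimension in each, and reduction modulo $\varpi$
respects the families.

For any auxiliary set of level $n\ge2$, Lemma \ref{lem:lagr} shows that $2b(u,t)$ vanishes on
$N_n(L)$. So $b(u,t)$ vanishes on $N_{n-1}(L)$. Also $N_n(L)$ is free over $O/2^n$, since it is free over
$\Z/2^n$ and $n\ge2$. Its reduction $\overline N$ modulo $\varpi$ is thus maximal totally singular. If we work
with $E^\chi$, then the dimension of $\overline N\cap\{t=0\}$ is
\[
r(\chi)=\dim_{O/\varpi}\Sel_1(L)[\varpi],
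\]
which does not depend on the auxiliary set. Comparing $N(L)$ with its reduction, we
find that the multiplicity of $\rho$ in $N\cap U$ is congruent to $r(\chi_n)$ modulo $2$ for large $n$.

Apply this to a constant sequence $\chi_n=\chi$. Then $\Sel_k(L)$ is isomorphic to the kernel of $t$ on
$N(L)/2^k$ for every $k$, so $\rho$ has the same multiplicity in $N\cap U$ as in $X(E^\chi/F)$. The latter
multiplicity is therefore congruent to $r(\chi)$.

Both parts now follow if $r(\chi)\equiv r(1)\pmod 2$ for admissible $\chi$. Let $Q_2$ be the set of primes
of level $2$ at which $\chi$ ramifies. Take an auxiliary set of level $2$ for $E$ containing $Q_2$, and
at $q\in Q_2$ define the transverse subgroup by a local lift of $\chi$. Since $E[4]\subset E(K_q)$, we have
$E^\chi(K_q)[2^\infty]=E[2]$, with Kummer image $\chi\otimes E[2]$. Thus
\begin{equation}\label{eq:twisted}
\text{modulo $2$, the local condition of $E^\chi$ at $q\in Q_2$ is $u_q=0$,}
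\end{equation}
and at all other places it is that of $E$. So $r(1)$ and $r(\chi)$ are the dimensions of the
intersections of one space $\overline N$ with two maximal totally singular subspaces. These meet in
codimension $2|Q_2|\dim\rho$, and hence lie in the same family.
\end{proof}

\section{Moving Lagrangians by twisting}\label{sec:moves}

Throughout this section, $P$ is an auxiliary set of level $n\ge2$. Whenever we assert
something about $N_k(E^\chi)$, it is part of the assertion that $P$ is auxiliary for $E^\chi$.

Call a square matrix \emph{even} if it has the form $\theta-\theta^\dagger$. Suppose that $\gamma^\dagger=-\gamma$. The
coefficients of $\gamma$ then come in opposite pairs, except for the diagonal coefficients of
the $g\in G$ with $g^2=1$, which are killed by $2$. So a skew-Hermitian matrix over $\Lambda$ is even, and
\begin{equation}\label{eq:even}
\text{a skew-Hermitian matrix over $\Lambda/2^{k+1}$ is even modulo $2^k$.}
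\end{equation}

Let $f,g\in\cH$ be such that, at each prime of $P$, either both have $u=0$ or both have $t=0$.
The \emph{elementary transformation}
\[
e_{f,g}(a)=a+f[g,a]-g[f,a]
\]
is a $\Lambda$-linear isometry of $\cH$, with inverse $e_{f,-g}$.

\begin{proposition}\label{prop:mod2}
For every product $e$ of elementary transformations, there is an admissible $\chi$ with
$N_1(E^\chi)=eN_1(E)$.
\end{proposition}
\begin{proof}
We may assume that $e=e_{f,g}$. We work modulo $2$, identify $N_1$ with the relaxed Selmer
group, and let $\cM$ be the ring of $2\times2$ matrices over $\Lambda/2$.

We will choose primes $q$ of level $2$ one after another, using Lemma \ref{lem:cheb}. Each comes
with a character $\chi_q$ trivial at $S$, at $P$ and at the earlier primes, and a local lift of $\chi_q$
defines the transverse subgroup at $q$. To each $q$ we assign a \emph{type} $p_q$, equal to $(f,g)$
or $(0,0)$ and viewed as a map $(\Lambda/2)^2\to\cH/2$. We require that
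\[
u_q(a)=[p_q,a]\qquad\text{for all }a\in N_1 .
\]
By Lemma \ref{lem:lagr}, the image under $(\loc_P,t_q)$ of the group relaxed at $P\cup\{q\}$ is the
annihilator of $\{(a,u_q(a)):a\in N_1\}$. So there is a unique linear map $\tau_q$ from $(\Lambda/2)^2$ to that
relaxed group with $\loc_P\tau_q=p_q$ and $t_q\tau_q=1$. Put
\[
\ell_{q'q}=u_{q'}\tau_q\in\cM,\qquad s_q=\ell_{qq}.
\]
Since $[p_q,p_{q'}]=0$, reciprocity gives $\ell_{qq'}=\ell_{q'q}^\dagger$.

The matrix $s_q$ is even. To see this, lift $\tau_q$ to the relaxed group modulo $4$, and let $u,t$ be
its coordinate matrices at $P\cup\{q\}$. Then $t^\dagger u$ is skew-Hermitian. It reduces to $s_q$ by the
condition on $f$ and $g$, so \eqref{eq:even} applies.

The sum of $N_1$ and the images of the earlier $\tau_q$ is direct. When choosing a new prime $q'$,
we can therefore prescribe its type and all $\ell_{q'q}$ with $q$ earlier. We cannot prescribe $s_{q'}$,
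and proceed as follows. Let $r=|\cM|+1$. First choose so many primes of type $(f,g)$ that $|\cM|^r$
of them have the same value $s_q=s$. Label these as $q_b$, with $b\in\cM^r$. Then choose primes
$h_1,\dots,h_r$ of type $(0,0)$ with
\[
\ell_{h_jq_b}=b_j\quad\text{for all }b,\qquad \ell_{h_jh_i}=s_{h_i}+1\quad\text{for }i<j .
\]
There are $i<j$ with $s_{h_i}=s_{h_j}$. Call this value $s'$. The matrix
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is even, so $s+s'+J=\theta+\theta^\dagger$ for some $\theta\in\cM$. Pick $b$ with
$b_i=1+\theta$ and $b_j=\theta$. For $Q=\{q_b,h_i,h_j\}$ we obtain
\[
\Gamma=(\ell_{qq'})_{q,q'\in Q}=
\begin{pmatrix}
s&1+\theta^\dagger&\theta^\dagger\\
1+\theta&s'&s'+1\\
\theta&s'+1&s'
\end{pmatrix}.
\]
The lower right $2\times2$ block is its own inverse, and its Schur complement is
$s+s'+\theta+\theta^\dagger=J$. Hence $\Gamma$ is invertible, and the upper left entry of $\Gamma^{-1}$ is $J$.

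Let $\chi=\prod_{q\in Q}\chi_q$ and $p=(p_q)_{q\in Q}$. By \eqref{eq:twisted}, the relaxed Selmer group of $E^\chi$
consists of the classes $a+\sum_{q\in Q}\tau_q\lambda_q$ with $a\in N_1$ and $[p,a]+\Gamma\lambda=0$. The localisation of such a
class at $P$ is
\[
a+p\,\Gamma^{-1}[p,a]=a+f[g,a]+g[f,a]=e(a).
\]
This vanishes only for $a=0$. So $P$ is auxiliary for $E^\chi$, and $N_1(E^\chi)=eN_1$.
\end{proof}

Now fix a partition $P=P_0\sqcup P_1$. Write $U=U_0\oplus W$ and $U^*=U_0^*\oplus W^*$ accordingly, and put
$\cH_0=U_0\oplus U_0^*$. Let $\cX$ be the $\Z_2$-module of triples $\xi=(\alpha,\beta,\eta)$ of $\Lambda$-linear maps
\[
\alpha:W\to U_0,\qquad\beta:W\to U_0^*,\qquad\eta:W\to W^*,\qquad\text{with }\eta^\dagger=-\eta .
\]
The maps
\[
y_\xi(w)=w+\alpha w+\beta w+(\eta-\alpha^\dagger\beta)w
\]
are exactly the sections of the projection $\cH\to W$ with isotropic image. We need two
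facts about them.
\begin{enumerate}
\item[(A)] A section modulo $2^{k+1}$ with isotropic image is congruent modulo $2^k$ to some $y_\xi$.
This follows from \eqref{eq:even}.
\item[(B)] Any two $y_\xi$ differ by a product of elementary transformations. Indeed, we can
clear the columns of $\alpha$, and then those of $\beta$, by using $e_{f,g}$ with $f$ a basis vector of $W^*$ and $g$
the corresponding column. The remaining $\eta$ is even, and is cleared by using $f,g\in W^*$.
\end{enumerate}

\begin{theorem}\label{thm:machine}
Suppose that $N_1\cap(W^*/2)=0$. For every $\xi\in\cX$ and every $k$ with $1\le k<n$, there is an
admissible $\chi$ such that $N_k(E^\chi)$ contains $y_\xi(W)$ modulo $2^k$.
\end{theorem}
\begin{proof}
We use induction on $k$, for all extensions $F/K$ at once.

By duality, the hypothesis says that $N_1\to W/2$ is surjective. So $N_2\to W/4$ is surjective,
and it has a section because $W$ is free. By (A), $N_1$ contains some $y_{\xi_0}(W)$ modulo $2$. The
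case $k=1$ now follows from (B) and Proposition \ref{prop:mod2}.

Assume the result for $k$, and let $k+1<n$. Let $\xi_1,\dots,\xi_r$ represent all elements of $\cX/2\cX$.
Choose a silent extension $F'$ whose group $C$ has basis $x_1,\dots,x_r$, and let $\kappa_1,\dots,\kappa_r$ be the dual
characters. By Lemma \ref{lem:silent}, the group $N_1'\cap(W^*[C]/2)$ has no non-zero $C$-invariants,
so it vanishes. We apply the inductive hypothesis over $F'$ to
\[
\xi'=\xi+2^{k-1}\sum_{i=1}^r\xi_i(1-x_i)\in\cX' .
\]
This gives a character $\chi$, admissible for $F'$, such that $y_{\xi'}$ is a section of
$N_k'(E^\chi)\to W[C]/2^k$. Lift it to a linear map into $N'_{k+2}(E^\chi)$. After composing with an
automorphism of $W[C]$ congruent to $1$ modulo $2^k$, the lift is again a section. By (A), there is
$\varepsilon\in\cX'$ such that $N'_{k+1}(E^\chi)$ contains the image of $y_{\xi'+2^k\varepsilon}$.

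We have no control over $\varepsilon$. But all characters of $C$ are congruent modulo $2$, so the class
of $\kappa_i(\varepsilon)$ in $\cX/2\cX$ does not depend on $i$. Choose $i$ such that $\xi_i$ represents this class. Then
\[
\kappa_i(\xi'+2^k\varepsilon)=\xi+2^k\bigl(\xi_i+\kappa_i(\varepsilon)\bigr)\equiv\xi\pmod{2^{k+1}} .
\]
By Lemma \ref{lem:silent} for $E^\chi$, the group $N_{k+1}(E^{\chi\kappa_i})$ contains $y_\xi(W)$. The character $\chi\kappa_i$ is
admissible for $F$, which completes the induction.
\end{proof}

The theorem prescribes only a part of the Lagrangian. We will also need to hold the rest
fixed to a given precision while that part varies. For this we use the following lemma,
whose proof is the estimate of Babai, Nisan and Szegedy \cite{BNS} for generalised inner
products.

\begin{lemma}\label{lem:bns}
Let $\cA,\cB$ be finite abelian groups and let $c\ge1$. There are $\zeta_1,\dots,\zeta_r\in\cB$ with the following
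property. If $\nu:\{0,1\}^{c\times r}\to\cA$ is given by a polynomial of degree less than $c$, then
\[
\pi(z)=\sum_{j=1}^r\zeta_j\prod_{i=1}^cz_{ij}
\]
maps some fibre of $\nu$ onto $\cB$.
\end{lemma}
\begin{proof}
Let $\phi$ be a character of $\cA$, and $\psi$ a non-trivial character of $\cB$. Each monomial of $\nu$ omits a
row of $z$. So $\phi(\nu(z))$ is a product of $c$ functions of absolute value $1$, the $i$-th of which does
not depend on row $i$. Write $\mathbb E$ for the average. Applying Cauchy--Schwarz once for each
row gives
\begin{align*}
\bigl|\mathbb E_z\,\phi(\nu(z))\psi(\pi(z))\bigr|^{2^c}
&\le\mathbb E_{z,z'}\,\psi\Bigl(\sum_j\zeta_j\prod_i(z_{ij}-z'_{ij})\Bigr)\\
&=\prod_j\bigl(1-2^{-c}+2^{-c}\operatorname{Re}\psi(\zeta_j)\bigr).
\end{align*}
If every element of $\cB$ occurs often enough among the $\zeta_j$, then all the averages on the left
have absolute value less than $1/(|\cA||\cB|)$. By Fourier inversion, $\pi$ then takes every value
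on a largest fibre of $\nu$.
\end{proof}

\begin{proposition}\label{prop:freeze}
Suppose that $N_1\cap(W^*/2)=0$, and let $1\le c<n$. There is a Lagrangian $N^\circ\subset\cH/2^c$ such that,
for every $\xi\in2^c\cX$, some admissible $\chi$ satisfies
\[
N_c(E^\chi)=N^\circ\qquad\text{and}\qquad N_{n-1}(E^\chi)\supset y_\xi(W)\bmod2^{n-1}.
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:bns} with $\cA$ the group of square matrices of size $m|G|$ over $\Z/2^c$ and with
$\cB=\cX/2^n$, and lift the $\zeta_j$ to $\cX$. Take a silent extension $F'$ whose group $C$ has basis
$(x_{ij})_{i\le c,\,j\le r}$. Let $\chi$ be given by Theorem \ref{thm:machine} over $F'$, for $k=n-1$ and
\[
\xi'=\sum_j\zeta_j\prod_i(1-x_{ij}).
\]
Define $\kappa_z(x_{ij})=(-1)^{z_{ij}}$. By Lemma \ref{lem:silent}, $N_{n-1}(E^{\chi\kappa_z})$ contains $y_{2^c\pi(z)}(W)$.

Let $Y$ be a complement to $N_c(E^\chi)$ in $\cH/2^c$ as a $\Z/2^c$-module. The group $N'_c(E^\chi)\cap Y[C]$ has no
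non-zero $C$-invariants, so it vanishes. By counting, $N_c'(E^\chi)$ is the graph of an element
\[
\Phi\in\Hom(N_c(E^\chi),Y)[C]\cong\cA[C],
\]
and $N_c(E^{\chi\kappa_z})$ is the graph of $\nu(z)=\kappa_z(\Phi)$. As $\kappa_z(x_{ij})=1-2z_{ij}$ and $2^c\cA=0$, the map $\nu$ has
degree less than $c$. Take $N^\circ$ to be the graph corresponding to the fibre provided by Lemma
\ref{lem:bns}.
\end{proof}

\section{Lattices as intersections of Lagrangians}\label{sec:lattices}

Let $M$ be as in Theorem S. We fix the sizes of $P_0$ and $P_1$, and hence the module $\cH$. Take
$|P_0|=\dim\Sel_2(E/F)$. Dualising a surjection from a free module onto $M^\vee$ embeds $M$ into a
free module with torsion-free cokernel. Take $|P_1|$ so large that $M\subset W$ in this way, and
that $(W/M)_\Q$ contains a copy of $(U_0^*)_\Q$.

\begin{proposition}\label{prop:limit}
There are admissible characters $\chi_n$ and auxiliary sets of level $n$ for $E^{\chi_n}$, for infinitely many
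$n$, such that $N_n(E^{\chi_n})$ converges to a Lagrangian $N\subset\cH$ with $N\cap U=M$.
\end{proposition}
\begin{proof}
We first choose a precision $c$. Let $D$ be a Lagrangian of $\cH_0$. For a subrepresentation
$Z\subset(U_0^*)_\Q$, let $Z^\perp$ be its annihilator in $(U_0)_\Q$. Call $Z$ \emph{good for $D$} if
$(Z^\perp\oplus Z)\cap D_\Q=0$. A good $Z$ always exists: take $Z^\perp$ to be a $G$-stable complement to
$(D\cap U_0)_\Q$. If $(x,z)\in Z^\perp\oplus Z$ lies in $D_\Q$, then $z$ annihilates both $D\cap U_0$ and $Z^\perp$, so $z=0$ and
then $x=0$. Being good is an open condition on $D$, and the set of Lagrangians is compact.
So there is $c\ge1$ such that, for each $D$, some $Z$ is good for all Lagrangians congruent to $D$
modulo $2^c$.

For each $n>c$, choose $P=P_0\sqcup P_1$ of level $n$ and of the given sizes, with $P_0$ already
auxiliary. Then $N_1\cap(W/2)=0$. At a prime of $P_1$, the maps $(u,t)\mapsto(u,t+Ju)$ and
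$(u,t)\mapsto(u+Jt,t)$ are reductions modulo $2$ of elementary transformations, and their composite
sends $(u,0)$ to $(0,Ju)$. By Proposition \ref{prop:mod2}, an admissible twist of $E$ therefore
satisfies $N_1\cap(W^*/2)=0$. Apply Proposition \ref{prop:freeze} to this twist, and restrict to an
infinite set of $n$ on which $N^\circ$ is constant.

Passing to subsequences, we obtain for every $\xi\in2^c\cX$ a limit Lagrangian that contains
$y_\xi(W)$ and reduces to $N^\circ$. For $\xi=0$ it has the form $W\oplus D^\circ$, with $D^\circ$ a Lagrangian of $\cH_0$.
Let $Z$ be good for all Lagrangians congruent to $D^\circ$ modulo $2^c$, and decompose
\[
W_\Q=M_\Q\oplus Z'\oplus R,\qquad Z'\cong Z .
\]
Let $\beta$ map $Z'$ isomorphically onto $Z$ and vanish on $M_\Q\oplus R$. Choose an invariant alternating
form on $R$ whose radical $R_0$ has the least possible dimension. Extend it by zero on
$M_\Q\oplus Z'$, and let $\eta:W_\Q\to W_\Q^*$ be the corresponding skew-Hermitian map. After scaling $\beta$ and $\eta$,
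we have $\xi=(0,\beta,\eta)\in2^c\cX$. Let $N$ be a limit Lagrangian for this $\xi$.

We have $N=y_\xi(W)\oplus\bigl(N\cap(\cH_0\oplus W^*)\bigr)$. The second summand is congruent to $D^\circ$ modulo
$2^c$, so it projects isomorphically onto a Lagrangian $D\subset\cH_0$ with $D\equiv D^\circ\pmod{2^c}$. Its
$W^*$-component is determined by orthogonality to $y_\xi(W)$. In the coordinates
$U_0\oplus W\oplus U_0^*\oplus W^*$, this gives
\[
N=\{(x,\ w,\ z+\beta w,\ \eta w-\beta^\dagger x): w\in W,\ (x,z)\in D\}.
\]
Suppose that such an element lies in $U$. Then $z=-\beta w\in Z$. Pairing the equation $\eta w=\beta^\dagger x$
with $Z'$ shows that $x\in Z^\perp$. Since $Z$ is good for $D$, we get $x=z=0$, and so $\beta w=\eta w=0$.
Therefore
\[
N\cap U=W\cap(M_\Q\oplus R_0).
\]

Since $M_\Q\cong V(E/F)$, Proposition \ref{prop:parity}(b) shows that $R_0$ is self-dual and that all
its orthogonal constituents have even multiplicity. So $R_0$ carries a non-degenerate
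invariant alternating form over $\overline\Q_2$, and hence over $\Q_2$ by Zariski density. Adding this
form to the chosen one makes the latter non-degenerate on $R$. By minimality $R_0=0$, and
$N\cap U=W\cap M_\Q=M$.
\end{proof}

\begin{proof}[Proof of Theorem S]
Enlarge $S$ to contain the given places, and take $\chi_n$ and $N$ from Proposition \ref{prop:limit}.
The projection $N\to U^*$ has kernel $M$. Let $2^e$ kill the torsion of its cokernel, and fix $j>e$.
For large $n$, Lemma \ref{lem:lagr} gives
\[
\Sel_{2^j}(E^{\chi_n}/F)\cong\ker(N/2^j\to U^*/2^j).
\]
This kernel lies between the images of $M$ and of $M+2^{j-e}N$. Hence
\[
2^e\Sel_{2^j}(E^{\chi_n}/F)\cong M/2^{j-e}.
\]
Put $X=X(E^{\chi_n}/F)$. Since $X/2^j$ embeds into the Selmer group, $X/2^{j-e}$ embeds into $M/2^{j-e}$.
By Proposition \ref{prop:parity}(a), we have $\rk X\ge\dim V(E/F)=\rk M$, so the embedding is an
isomorphism. If $j-e$ is large enough in terms of $G$, then Maranda's theorem
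\cite[Theorem 30.14]{CR} gives $X\cong M$.

This produces one suitable character. Given finitely many, first twist $E$ by $\chi_q$ for a
silent prime $q$ at which none of them ramifies, and add $q$ to $S$. This does not change
$V(E/F)$, and the construction then gives a suitable character that is ramified at $q$.
\end{proof}

\begin{proof}[Proof of Theorem Q]
A twist that is trivial at $S$ changes none of the root numbers $w(E^\psi)$. By Lemma
\ref{lem:generic}(b), we may therefore suppose that Assumption \ref{ass} holds. Monsky's
$2$-parity theorem \cite{Mo} gives $V(E/F)\cong M\otimes\Q_2$, and Theorem S proves the first assertion.

For the resulting $\chi$, every $E^{\chi\psi}/\Q$ has Selmer corank at most $1$. The Weil restriction of
$E^\chi/F$ is isogenous to the product of these curves, so the $2$-converse implies that
$\sha(E^\chi/F)$ is finite. As $E$ has only finitely many torsion points of bounded degree, and
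$E(F)[2]=0$, the group $E^\chi(F)$ is torsion-free for all but finitely many $\chi$. It is then
isomorphic to $M$ at $2$. For odd $p$, the ring $\Z_p[G]$ is a product of copies of $\Z_p$, so a lattice
over it is determined by its character.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
We deduce Theorem \ref{thm:ideals} from Theorem Q. For a positive integer $B$, the curve
\[
E_B:y^2+xy=x^3+B
\]
has $c_4=1$ and discriminant $\Delta=-B(1+432B)$. We ask that $\Delta$ be squarefree, congruent to $1$
modulo $8$, and a non-zero square modulo each odd prime $\ell$ ramified in $F$. These congruences
can be met. At $2$ and $3$, take $B\equiv-1\pmod{24}$. For $\ell\ge5$, the conic $y^2=-B(1+432B)$ has at least
$\ell-1$ affine points over $\F_\ell$, only two of which have $y=0$. So our conditions hold for a set
of $B$ of positive density. We discard the set of density zero on which $4x^3+x^2+4B$ is
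reducible. Since $\Delta$ is not a square in $F$, we then have $\Gal(F(E_B[2])/F)\cong S_3$.

The conductor of $E_B$ is $-\Delta$. Viewing a character $\psi$ of $G$ as a Dirichlet character, we get
\[
w(E_B^\psi)=\psi(\Delta)w(E_B)=w(E_B).
\]
If this common sign is $+1$, twist by an imaginary quadratic character in which all primes
dividing $2\Delta$ or ramified in $F$ split. This changes all the signs to $-1$. Theorem Q now
applies to every lattice spanning $\Q[G]$, and the $j$-invariants $1/\Delta$ are distinct.
\end{example}

\begin{example}\label{ex:codes}
Let $G$ be an elementary abelian $2$-group with character group $\widehat G$, and let
$M_0=\bigoplus_{\psi\in\widehat G}\Z P_\psi$, where $G$ acts on $P_\psi$ through $\psi$. Let $T\subset\F_2^{\widehat G}$ be a subspace containing no
vector of weight one. Adjoining to $M_0$ the elements $\frac12\sum a_\psi P_\psi$ with $(a_\psi\bmod2)\in T$ gives a
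$G$-lattice $M_T$ spanning $\Q[G]$. Its eigenlattices are the $\Z P_\psi$, so $T$ can be recovered from
$M_T\otimes\Z_2$. Counting the subspaces of dimension $|G|/2$ in the space of vectors of even weight
gives at least $2^{|G|(|G|-2)/4}$ genera. Granting the $2$-converse, Theorem \ref{thm:ideals} thus lets
us prescribe which sums of generators of the eigenlattices are divisible by $2$ in $E(F)$.
\end{example}

\begin{example}
Let $\Theta=\sum n_HH$ be a Brauer relation in an arbitrary group $G$, and let $E^\chi$ be a twist given
by Theorem S. Suppose that its $2$-primary Tate--Shafarevich groups over the intermediate
fields are finite. With the Tamagawa factors $C(E^\chi/F^H)$ and the regulator constants
$\mathcal C_\Theta$ of \cite[\S2]{BdS}, the formula recalled there reads
\[
\sum_Hn_H\ord_2\bigl(C(E^\chi/F^H)\,\#\sha(E^\chi/F^H)[2^\infty]\bigr)=-\ord_2\mathcal C_\Theta(M).
\]
Under this finiteness hypothesis, the left hand side therefore takes, within one twist
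family, every value that a lattice in $V(E/F)$ allows.

For instance, let $G=C_2\times C_2$ and $\Theta=1-H_1-H_2-H_3+2G$, where the $H_i$ are the subgroups
of order $2$. Let $T$ consist of the vectors of even weight supported on the non-trivial
characters. The lattices $M_0$, $\Z[G]$ and $M_T$ have regulator constants $4$, $1$ and $1/4$. Granting
the $2$-converse, the values $-2$, $0$ and $2$ all occur infinitely often, over every biquadratic
field $F$, for curves with $E(F)\otimes\Q\cong\Q[G]$.
\end{example}

\end{document}
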